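\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oH}{\overline{H}}
\newcommand{\oh}{\overline{h}}
\newcommand{\oc}{\overline{c}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Complementary vectors in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complementary vectors of simplicial complexes over every field, extending a theorem of Larson and Stapledon from characteristic $2$. The answer depends on the characteristic, and in every characteristic other than $2$ it includes vectors with negative entries. The proof determines the exact range of degrees in which the level quotient of a generic artinian reduction must agree with its generic Gorenstein quotient.
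\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complementary vector measures how far a simplicial complex is from satisfying the Dehn--Sommerville relations. Larson and Stapledon \cite{LS} classified these vectors over fields of characteristic $2$. We classify them over all fields.

Fix a field $k$ of characteristic $p\ge0$ and an integer $d\ge2$. Let $\Delta$ be a $(d-1)$-dimensional simplicial complex on $\{1,\dots,n\}$. Adjoin indeterminates to form $K=k(a_{i,v})_{1\le i\le d,\,1\le v\le n}$, and set $\theta_i=\sum_v a_{i,v}x_v$ and $\ell=\sum_v x_v$. The \emph{generic artinian reduction} of the Stanley--Reisner ring $K[\Delta]$ is $H(\Delta)=K[\Delta]/(\theta_1,\dots,\theta_d)$. Linear functionals on $H^d(\Delta)$ correspond to cycles $\mu\in\tilde H_{d-1}(\Delta;K)$, and $\mu$ is \emph{defined over} a subfield of $K$ if its coefficients lie in that subfield. We assume that $\beta_{d-1}=\dim\tilde H_{d-1}(\Delta;k)$ is nonzero.

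For a nonzero cycle $\mu$, the \emph{Gorenstein quotient} $\oH(\Delta,\mu)$ is obtained from $H(\Delta)$ by killing, in each degree $q$, the elements $u$ with $\mu(u\cdot H^{d-q}(\Delta))=0$. The \emph{level quotient} $\oH(\Delta)$ is obtained by killing the elements which satisfy this condition for all $\mu$.

\begin{definition}[\cite{LS}]
Let $\oh_q=\dim\oH^q(\Delta)$. The \emph{complementary vector} of $\Delta$ over $k$ is $\oc(\Delta)=(\oc_0,\dots,\oc_{\lfloor(d-1)/2\rfloor})$, where $\oc_q=\oh_{d-q}-\oh_q$.
\end{definition}

If $\Delta$ is doubly Cohen--Macaulay over $k$, then $(\oh_0,\dots,\oh_d)$ is its $h$-vector. Swartz \cite[Problem 4.8]{Swartz} asked whether $\oc(\Delta)$ is then a sum of $M$-vectors, where an $M$-vector is the Hilbert function of an artinian standard graded algebra. Larson and Stapledon answered this in characteristic $2$ by proving the following result about arbitrary complexes. Their proof builds on the anisotropy theorems of \cite{PP,APP,KX}.

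\begin{theorem}[{\cite[Theorem 1.6, Corollary 1.7]{LS}}]\label{thm:LS}
Suppose that $p=2$. There is a cycle $\mu$ such that, for all $q\le d/2$, we have $\dim\oH^q(\Delta,\mu)=\oh_q$ and multiplication by $\ell^{d-2q}$ is injective on $\oH^q(\Delta,\mu)$. The complementary vectors of $(d-1)$-dimensional complexes are exactly the sums of $M$-vectors.
\end{theorem}

For odd $p$, they used the results of \cite{KLS} to prove the first assertion for $q\le d/p$, with $\ell^{d-pq}$ in place of $\ell^{d-2q}$ \cite[Theorem 5.1]{LS}. The same bound appears in the more recent anisotropy results of \cite{AKOPP}. For $p=0$, they treated complexes whose numbers $\oh_q$ are the same over $k$ and over $\mathbb F_2$ \cite[Theorem 5.3]{LS}.

\medskip

Our first result gives the optimal range of degrees in every characteristic. Set
\[
r=\begin{cases}1+\lfloor (d-2)/p\rfloor&\text{if }p>0,\\ 1&\text{if }p=0,\end{cases}
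\qquad\qquad
e_q=\begin{cases}d&\text{if }q=0,\\ d-2-p(q-1)&\text{if }1\le q\le r.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $k$ be any field, and let $\Delta$ be a $(d-1)$-dimensional complex with $\beta_{d-1}\ne0$. There is a cycle $\mu$ such that, for all $q\le r$, we have $\dim\oH^q(\Delta,\mu)=\oh_q$ and multiplication by $\ell^{e_q}$ is injective on $\oH^q(\Delta,\mu)$. When $k$ is infinite, there is such a cycle defined over $k$.
\end{theorem}

For $p=2$ we have $r=\lfloor d/2\rfloor$ and $e_q=d-2q$, as in Theorem~\ref{thm:LS}. For odd $p$, the range $pq\le d$ of \cite{LS} is enlarged to $pq\le d+p-2$, and the exponent of $\ell$ increases by $p-2$ in positive degrees. No larger range is possible: for each $k$ and $d$, Proposition~\ref{prop:realize} gives a complex with $\dim\oH^q(\Delta,\mu)<\oh_q$ for all $\mu$ and all $r<q<d$.

Our second result is the classification.

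\begin{theorem}\label{thm:classification}
Let $k$ be any field. A sequence of integers $(c_0,\dots,c_{\lfloor(d-1)/2\rfloor})$ is the complementary vector over $k$ of a $(d-1)$-dimensional complex with $\beta_{d-1}\neq0$ if and only if there is a sum of $M$-vectors $(m_0,\dots,m_d)$ such that
\[
c_q=m_q-m_{d-q}\ \text{ for all }q,\qquad\text{and}\qquad m_j=0\ \text{ for }j\ge d-r.
\]
\end{theorem}

By \cite[Proposition 4.3]{LS}, the sums of $M$-vectors are the Hilbert functions of finite dimensional graded modules over polynomial rings which are generated in degree $0$. Equivalently, either $m=0$, or $m_0>0$ and $(1,m_1,\dots,m_d)$ is an $M$-vector. When $p=2$, the terms $m_{d-q}$ vanish, and we recover the classification in Theorem~\ref{thm:LS}.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Necessity follows from Theorem~\ref{thm:main} by the argument of \cite[Corollary 1.7]{LS}. Choose $\mu$ as in Theorem~\ref{thm:main}, and set $m_j=\oh_{d-j}-\dim\oH^{d-j}(\Delta,\mu)$. Then $m_j=0$ for $j\ge d-r$. The Hilbert function of $\oH(\Delta,\mu)$ is symmetric, so $\oc_q=m_q-m_{d-q}$. Grade the dual of $\oH(\Delta)$ by placing the dual of $\oH^{d-j}(\Delta)$ in degree $j$. By the definition of the level quotient, this module is generated in degree $0$. Its quotient by the dual of $\oH(\Delta,\mu)$ has Hilbert function $m$, so $m$ is a sum of $M$-vectors.

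Sufficiency is Proposition~\ref{prop:realize}.
\end{proof}

\begin{example}
Let $d=5$ and $p\ne2,3$, so $r=1$ and $c=(m_0,m_1,m_2-m_3)$. By Macaulay's inequalities \cite[Section II.2]{Stanley}, the nonzero complementary vectors are exactly the integer triples with
\[
c_0\ge1,\qquad c_1\ge0,\qquad -\binom{c_1+1}{3}\le c_2\le\binom{c_1+1}{2}.
\]
For $p=2$ or $3$, the lower bound on $c_2$ is $0$.
\end{example}

Taking $m_j=j+1$ for $j<d-r$ gives $c_q=2q-d<0$ for $r<q<d/2$. Comparing $r$ with $\lfloor(d-1)/2\rfloor$, we obtain the following.

\begin{corollary}\label{cor:when}
The entries $\oc_q$ with $q\le r$ always form a sum of $M$-vectors. The whole complementary vector is a sum of $M$-vectors if $p=2$, if $d\le4$, or if $p=3$ and $d\in\{5,6,8\}$. In all other cases there is a $(d-1)$-dimensional complex whose complementary vector has a negative entry.
\end{corollary}

The closest precedent for our examples is due to Adiprasito and Hakavuori \cite[Appendix B]{AH}, who embed the complete $3$-skeleton on nine vertices in a rational homology $6$-sphere. Our construction produces cycles rather than homology spheres, but it works in every characteristic, for every Hilbert function, and up to the exact bound $r$. The resulting complexes are not Cohen--Macaulay. In particular, we do not settle Swartz's question beyond the cases covered by Corollary~\ref{cor:when}; see Section~\ref{ss:2CM}. In Section~\ref{ss:vanishing}, we extend both theorems to Cohen--Macaulay complexes with $\beta_{d-1}=0$, which addresses \cite[Question 2.3]{LS}.

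\medskip

The proof of Theorem~\ref{thm:main} uses differentiation with respect to the $a_{i,v}$, a method introduced in \cite{PP} and developed in \cite{APP,KX,KLS}. That method detects an element $u$ through its power $u^p$, which is zero in $H(\Delta)$ once $pq>d$. We instead lift $\mu$ to a map with values in a polynomial ring, and show that if $u$ annihilates $\mu$, then the value on $u^p$ vanishes to order at least $p-1$. We also differentiate with respect to the cycle itself, which replaces the perturbation lemma used in \cite{LS}. The examples are built from chains on Eilenberg--Mac\,Lane spaces $K(V,s)$. The number $r$ appears there because the homology of $K(V,s)$ in degrees below $ps$ is a polynomial functor of $V$ of degree less than $p$.

\section{Cycles and derivatives}

In this section, we lift the functional attached to a cycle and record the identities that the lift satisfies.

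Let $R=K[x_1,\dots,x_n]$, and write $x^G=\prod_{v\in G}x_v$. We allow elements of $\{1,\dots,n\}$ which are not vertices; their variables are zero in $K[\Delta]$. Adding such elements only extends the field $K$, so we may regard several complexes as having one ground set. For a complex $X$ of dimension less than $d-1$, we define $H(X)$ using the same $d$ linear forms. The space $H^j(X)$ is spanned by the $x^G$ for faces $G$ of size $j$ \cite[Theorem 9]{Lee}.

Let $a_v\in K^d$ be the $v$th column of $(a_{i,v})$. For an ordered set $T$ of $d$ vertices, let $[T]$ be the determinant of the corresponding columns. The functional on $H^d(\Delta)$ attached to a cycle $\mu=\sum_T\mu_TT$ is given by $\mu(x^T)=\mu_T/[T]$ \cite[Theorem 10]{Lee}. We view it as a functional on $R^d$.

The graded dual $R^\vee$ is an $R$-module via $(u\cdot\omega)(f)=\omega(uf)$, and it contains $H(X)^\vee$. Set $\Omega^j(\mu)=R^{d-j}\cdot\mu$. This is the dual of $\oH^j(\Delta,\mu)$. If $\nu_1,\dots,\nu_\beta$ is a basis for the cycles of $\Delta$, then
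\begin{equation}\label{eq:Omega}
\dim\Omega^j(\mu)=\dim\Omega^{d-j}(\mu)\qquad\text{and}\qquad\oh_j=\dim\sum_i\Omega^j(\nu_i).
\end{equation}

Let $S=K[z_1,\dots,z_d]$, and write $z$ for the column vector of variables. For a $d$-element set $T$, define a ring map $R\to S$, $f\mapsto f|_T$, by the conditions $\sum_{v\in T}x_v|_T\,a_v=z$ and $x_v|_T=0$ for $v\notin T$. Following Brion \cite{Brion} (see also \cite{KX}), set
\[
\tau_\mu(f)=\sum_T\frac{\mu_T}{[T]}\cdot\frac{f|_T}{x^T|_T}.
\]

\begin{lemma}\label{lem:trace}
For a cycle $\mu$ of $\Delta$, this formula defines a map $\tau_\mu\colon R\to S$ of degree $-d$ which factors through $K[\Delta]$, satisfies $\tau_\mu(\theta_if)=z_i\tau_\mu(f)$, and agrees with $\mu$ on $R^d$.
\end{lemma}

\begin{proof}
If $T=(v,G)$, then $[T]\,x_v|_T$ is the determinant $L_G$ of $z$ and the columns indexed by $G$. The linear forms $L_G$ are pairwise nonproportional, so $\tau_\mu(f)$ has at most simple poles, along the hyperplanes $L_G=0$. Modulo $L_G$, the maps $f\mapsto f|_T$ agree for all $T\supset G$. The residue along $L_G=0$ is therefore a multiple of $\sum_v\mu_{(v,G)}=0$, and $\tau_\mu(f)$ is a polynomial. The other statements follow from $\theta_i|_T=z_i$ and $\tau_\mu(x^T)=\mu_T/[T]$.
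\end{proof}

Let $\partial_{i,v}=\partial/\partial a_{i,v}$ act on the coefficients of polynomials in $R$ and $S$.

\begin{lemma}\label{lem:PDE}
If $\mu$ is defined over $k$ and $g\in k[x_1,\dots,x_n]$, then the map $\tau(f)=\tau_\mu(gf)$ satisfies
\begin{equation}\label{eq:PDE}
\partial_{i,v}\,\tau(f)=\tau(\partial_{i,v}f)-\partial_{z_i}\tau(x_vf)\qquad\text{for all } i,\ v,\text{ and }f\in R.
\end{equation}
\end{lemma}

\begin{proof}
By linearity and the Leibniz rule, we may assume that $g=1$ and that $f$ is a monomial. We check the identity for each summand of $\tau_\mu$. Both sides vanish if $v\notin T$. Suppose that $v\in T$, and let $A$ be the matrix with columns indexed by $T$. The vector $y=(x_w|_T)_{w\in T}$ equals $A^{-1}z$, so
\[
\partial_{i,v}\,y=-y_v\,\partial_{z_i}y,\qquad \partial_{i,v}[T]^{-1}=-(A^{-1})_{v,i}\,[T]^{-1}=-(\partial_{z_i}y_v)[T]^{-1}.
\]
The summand is $\mu_Th(y)/[T]$ for a Laurent monomial $h$. By the chain rule, its derivative is $-\partial_{z_i}\bigl(\mu_T\,y_vh(y)/[T]\bigr)$.
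\end{proof}

Suppose that $p>0$ and that $\nu$ is a cycle defined over $\Fp$. For $f\in R^{pd}$, let $\psi_\nu(f)$ be the coefficient of $(z_1\cdots z_d)^{p-1}$ in $\tau_\nu(f)$. The next lemma is a form of the Frobenius identities of \cite{KLS,AKOPP}.

\begin{lemma}\label{lem:frob}
We have $\psi_\nu(f^p)=\nu(f)^p$ for all $f\in R^d$. Moreover, $\psi_\nu$ vanishes on every monomial which is not a $p$th power.
\end{lemma}

\begin{proof}
Both sides of the first identity are Frobenius-semilinear in $f$, and they vanish on the kernel of $R^d\to H^d(\Delta)$. We may therefore take $f=x^T$, so that $\tau_\nu(f^p)=\nu_T(x^T|_T)^{p-1}/[T]$. The group $GL_d(K)$ acts on the one-dimensional top degree part of $S/(z_1^p,\dots,z_d^p)$ by $\det^{p-1}$, as one checks on diagonal and elementary matrices (this is an identity of Glynn \cite{Glynn}). Hence $\psi_\nu(f^p)=\nu_T/[T]^p=\nu(f)^p$.

A $z_i$-derivative has no term in which $z_i$ has exponent $p-1$. So \eqref{eq:PDE} gives $\partial_{i,v}\psi_\nu(x^\alpha)=0$ for all $i$ and $v$. As a function of the column $a_v$, each summand of $\tau_\nu(x^\alpha)$ is homogeneous of degree $-\alpha_v$. Euler's formula then gives $\alpha_v\psi_\nu(x^\alpha)=0$ for all $v$.
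\end{proof}

\section{Generic cycles}

In this section, we deduce Theorem~\ref{thm:main} from two lemmas in which $p>0$. Let $\fm\subset R$ and $\fn\subset S$ be the ideals generated by the variables. The first lemma is responsible for the gain of $p-2$.

\begin{lemma}\label{lem:order}
Let $\tau\colon R\to S$ be a $K$-linear map satisfying \eqref{eq:PDE}. If $u\in\fm$ and $\tau(uR)\subset\fn$, then $\tau(u^pR)\subset\fn^{p-1}$.
\end{lemma}

\begin{proof}
We show by induction that $\tau(u^t\fm)\subset\fn^t$ for $1\le t\le p-1$. This suffices because $u^pR\subset u^{p-1}\fm$. The case $t=1$ holds by assumption. Suppose that the claim holds for some $t<p-1$. For any monomial $b$, equation \eqref{eq:PDE} gives
\[
\partial_{z_i}\tau(x_vu^{t+1}b)=(t+1)\,\tau\bigl(u^t(\partial_{i,v}u)b\bigr)-\partial_{i,v}\tau(u^{t+1}b).
\]
Both $u$ and $\partial_{i,v}u$ lie in $\fm$, so the right-hand side lies in $\fn^t$. The polynomial $\tau(x_vu^{t+1}b)$ also lies in $\fn^t$, and we have just shown that all partial derivatives of its degree $t$ part vanish. As $0<t<p$, that part is zero by Euler's formula. The elements $x_vu^{t+1}b$ span $u^{t+1}\fm$, so the induction is complete.
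\end{proof}

The second lemma is an anisotropy statement in the style of \cite{KX,KLS}, except that the degree is allowed to exceed $d$.

\begin{lemma}\label{lem:aniso}
Let $\nu$ be a cycle defined over $\Fp$. Let $u\in R$ and $g,g'\in\Fp[x_1,\dots,x_n]$ be nonzero and homogeneous, with $g$ dividing $\ell^{p-1}(g')^p$ and $\deg(g'u)<d$. Suppose that $\tau_\nu(gu^pR^N)=0$ for some $N\ge0$ with $d\le\deg(gu^p)+N<d+p$. Then $g'u\cdot\nu=0$.
\end{lemma}

\begin{proof}
Let $\delta=\deg(gu^p)+N-d$. For any monomial $b$ we have $\partial_{i,v}(gu^pb)=0$, so \eqref{eq:PDE} reads $\partial_{i,v}\tau_\nu(gu^pb)=-\partial_{z_i}\tau_\nu(gu^pbx_v)$. Applying $d(p-1)-\delta$ suitable operators $\partial_{i,v}$ to the hypothesis, we find that
\[
\partial_{z_1}^{\,p-1-\delta}\,\partial_{z_2}^{\,p-1}\cdots\partial_{z_d}^{\,p-1}\,\tau_\nu(gu^pb)=0
\]
for every monomial $b$ with $\deg(gu^pb)=pd$. The coefficient of $z_1^\delta$ on the left is a nonzero constant times $\psi_\nu(gu^pb)$. So $\psi_\nu$ vanishes on all multiples of $gu^p$ of degree $pd$.

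Let $h\in R^{d-1}$ be a multiple of $g'u$. The only monomial in $\ell^{p-1}x_v$ which is a $p$th power is $x_v^p$. Lemma~\ref{lem:frob} therefore gives
\[
0=\psi_\nu(\ell^{p-1}x_vh^p)=\psi_\nu(x_v^ph^p)=\nu(x_vh)^p.
\]
Since $\deg(g'u)<d$, the elements $x_vh$ span the multiples of $g'u$ of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a basis $\nu_1,\dots,\nu_\beta$ of cycles defined over the prime field, and write $\mu=\sum_i\lambda_i\nu_i$. Let $B_q(\lambda)$ be the matrix, in monomial bases, of the map $u\mapsto\ell^{e_q}u\cdot\mu$ on $R^q$. Its entries are linear in $\lambda$. Its rank is at most $\oh_q$, with equality if and only if both conclusions of the theorem hold in degree $q$. It is enough to prove equality when the $\lambda_i$ are indeterminates. Indeed, finitely many nonzero minors are simultaneously nonzero at some point of $K^\beta$, and at some point of $k^\beta$ if $k$ is infinite. So we replace $k$ by $k(\lambda_1,\dots,\lambda_\beta)$. By \eqref{eq:Omega}, this does not change $\oh_q$.

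Suppose first that $p>0$. Let $u\in R^q$ be nonzero. We claim that, for $0\le e\le e_q$,
\begin{equation}\label{eq:claim}
\ell^eu\cdot\mu=0\quad\Longrightarrow\quad\ell^{\lfloor e/p\rfloor}u\cdot\nu_i=0\ \text{ for all }i.
\end{equation}
The conclusion implies that $\ell^{\lfloor e/p\rfloor}u\cdot\mu=0$, so \eqref{eq:claim} can be iterated. It follows that if $\ell^{e_q}u\cdot\mu=0$, then $u$ is zero in $\oH(\Delta)$. This says that $B_q(\lambda)$ has rank $\oh_q$.

To prove \eqref{eq:claim}, let $\tau(f)=\tau_\mu(\ell^ef)$. By Lemma~\ref{lem:trace}, the hypothesis says that $\tau(uR)\subset\fn$. Let $b$ be a monomial of degree $N=e_q-e$. If $q\ge1$, then $\tau(u^pb)$ is homogeneous of degree $e_q+pq-d=p-2$, and it lies in $\fn^{p-1}$ by Lemmas~\ref{lem:PDE} and~\ref{lem:order}. If $q=0$, then $\tau(u^pb)$ has degree $0$ and lies in $\fn$. In both cases,
\[
\sum_i\lambda_i\,\tau_{\nu_i}(\ell^eu^pb)=0.
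\]
The coefficients of $u^p$ are $p$th powers, so they are killed by each $\partial/\partial\lambda_i$. Differentiating, we get $\tau_{\nu_i}(\ell^eu^pb)=0$ for all $i$. We have $\lfloor e/p\rfloor+q\le(d+p-2)/p<d$, so Lemma~\ref{lem:aniso} applies with $g=\ell^e$ and $g'=\ell^{\lfloor e/p\rfloor}$. This proves \eqref{eq:claim}.

Now suppose that $p=0$, so $q\le1$. Take the $\nu_i$ to be a basis of $\tilde H_{d-1}(\Delta;\mathbb Z)$. For all but finitely many primes, they reduce to a basis for the cycles modulo that prime, and reduction preserves the ranks of $B_q(\lambda)$ and of the matrix computing $\oh_q$ in \eqref{eq:Omega}. The exponents $e_0=d$ and $e_1=d-2$ do not depend on the characteristic. So the two ranks are equal by the previous case.
\end{proof}

\section{Constructions}

In this section, we realize every vector allowed by Theorem~\ref{thm:classification}. Given a Cohen--Macaulay complex $X$ whose faces have size less than $d-r$, we construct a cycle whose Gorenstein quotient surjects onto $H(X)$. We then glue two copies of this cycle along $X$. Unless stated otherwise, chains have coefficients in the prime field $k_0$ of $k$.

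Fix $j$ with $1\le j<d-r$, and let $s=d-1-j$, so $r\le s\le d-2$. For a finite dimensional $k_0$-vector space $V$, let $\cK(V)$ be the simplicial set whose $b$-simplices are the $V$-valued $s$-cocycles on the standard $b$-simplex. This is the standard model of the Eilenberg--Mac\,Lane space $K(V,s)$ \cite[\S23]{May}. It is functorial in $V$, and it takes direct sums to products. Its reduced homology vanishes below degree $s$, and evaluating the tautological $V$-valued cocycle identifies $H_s(\cK(V))$ with $V$. We use unnormalized chains $C_\bullet(\cK(V))$.

The next lemma uses the cross-effects of Eilenberg and Mac\,Lane \cite{EM}. See \cite{ST} for related results on diagrams of Eilenberg--Mac\,Lane spaces.

\begin{lemma}\label{lem:EM}
There is a chain endomorphism $\epsilon$ of $C_\bullet(\cK(V))$, natural in $V$, which induces the identity on $H_s$, and such that $V\mapsto\epsilon H_b(\cK(V))$ is an additive functor for $1\le b\le d-2$.
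\end{lemma}

\begin{proof}
Let $D=\lfloor(d-2)/s\rfloor\ge1$. If $p>0$, then $ps\ge pr>d-2$, so $D<p$. Thus $D!$ is invertible in $k_0$.

Let $\cF(V)=H_b(\cK(V))$. For $I\subset\{0,\dots,D\}$, let $\mathrm{pr}_I$ be the endomorphism of $V^{D+1}$ which kills the coordinates outside $I$. By the K\"unneth formula, $\sum_I(-1)^{|I|}\cF(\mathrm{pr}_I)$ is, up to sign, the projection onto the degree $b$ part of $\tilde H_\bullet(\cK(V))^{\otimes(D+1)}$. This is zero because $b<(D+1)s$. Composing with the diagonal $V\to V^{D+1}$ and with a map $(f_0,\dots,f_D)\colon V^{D+1}\to V'$, we obtain
\[
\sum_I(-1)^{|I|}\,\cF\Bigl(\sum_{i\in I}f_i\Bigr)=0.
\]
So the $(D+1)$-fold finite differences of the function $f\mapsto\cF(f)$ on $\operatorname{Hom}(V,V')$ vanish at the origin, and hence everywhere. As $k_0$ is a prime field and $D!$ is invertible, Newton's interpolation formula shows that this function is a polynomial of degree at most $D$. Its constant term is zero.

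Choose $\gamma_1,\dots,\gamma_D\in k_0$ with $\sum_t\gamma_t\,t=1$ and $\sum_t\gamma_t\,t^w=0$ for $2\le w\le D$. Set $\epsilon=\sum_t\gamma_t\,(t\cdot\mathrm{id}_V)_*$. Then $\epsilon$ is the identity on $H_s(\cK(V))=V$, and $\cF(f)\epsilon=\sum_t\gamma_t\cF(tf)$ is the linear part of $\cF(f)$. In particular, it is additive in $f$.
\end{proof}

Let $Y$ be a complex of dimension $j-1$ which is Cohen--Macaulay over $k$. For an oriented facet $F$, we write $F^*$ both for the dual cochain and for its class in $\pi=\tilde H^{j-1}(Y;k_0)$.

\begin{proposition}\label{prop:cocycle}
There are a finite simplicial complex $Z$, a $\pi$-valued $s$-cocycle $\phi$ on $Z$, and a $(d-1)$-cycle $\mu=\sum_{G\in Y}G*P_G$ in the join $Y*Z$, where the $P_G$ are chains on $Z$, such that:
\begin{enumerate}
\item $\phi(P_F)=F^*$ for every facet $F$ of $Y$;
\item on the subcomplex generated by the support of $P_G$, the values of $\phi$ lie in the span of $\{F^*:F\supseteq G\}$.
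\end{enumerate}
\end{proposition}

\begin{proof}
For $G\in Y$, the augmented cochains supported on faces containing $G$ form a shifted copy of the augmented cochain complex of $\lk G$. By Reisner's criterion \cite[Corollary II.4.2]{Stanley}, it has cohomology only in top degree. Call this cohomology group $\pi_G$, so that $\pi_\varnothing=\pi$. The natural maps $\pi_G\to\pi_{G'}$ for $G'\subset G$, with the signs of the simplicial boundary, define a complex
\begin{equation}\label{eq:pi}
\bigoplus_{|G|=j}G\otimes\pi_G\longrightarrow\bigoplus_{|G|=j-1}G\otimes\pi_G\longrightarrow\cdots\longrightarrow\pi_\varnothing\longrightarrow0.
\end{equation}
The element $\sum_FF\otimes F^*$ is a cycle, because the $G$-component of its boundary is the coboundary of $G^*$.

We claim that \eqref{eq:pi} is exact except at its first term. Consider the double complex spanned by the $G\otimes E^*$ for $G\subseteq E\in Y$, with total degree $|G|-|E|$. Taking cohomology in the second factor leaves \eqref{eq:pi}, with its first term in total degree $0$. Taking homology in the first factor leaves only $\varnothing\otimes\varnothing^*$, since a nonempty simplex is acyclic. This proves the claim.

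Now consider the double complex
\[
\mathcal D_{i,b}=\bigoplus_{|G|=i}G\otimes C_b(\cK(\pi_G)),
\]
with anticommuting differentials $\partial'$ and $\partial''$, which lower $i$ and $b$ respectively. We construct a total cycle $\xi_j+\dots+\xi_0$, with $\xi_i\in\mathcal D_{i,d-1-i}$, such that $\xi_j$ represents $\sum_FF\otimes F^*$ in $\partial''$-homology. Choose any such $\partial''$-cycle $\xi_j$. Since $\sum_FF\otimes F^*$ is a cycle of \eqref{eq:pi}, there is $\xi_{j-1}$ with $\partial'\xi_j+\partial''\xi_{j-1}=0$.

Suppose that $1\le i<j$ and that $\xi_j+\dots+\xi_i$ has total boundary $\partial'\xi_i$. Apply $\epsilon$ to all of $\xi_j,\dots,\xi_i$. This preserves the last property and the class of $\xi_j$. The element $\partial'\xi_i$ is killed by $\partial'$ and $\partial''$. Its $\partial''$-homology class is now a cycle in the complex obtained by applying the functor $\epsilon H_{d-1-i}(\cK(-))$ to \eqref{eq:pi}. This functor is additive by Lemma~\ref{lem:EM}, and additive functors on vector spaces are exact. So there is a $\partial''$-cycle $\zeta\in\mathcal D_{i,d-1-i}$ such that $\partial'(\xi_i-\zeta)=-\partial''\xi_{i-1}$ for some $\xi_{i-1}$. Replace $\xi_i$ by $\xi_i-\zeta$. Continuing down to $i=1$ gives the desired cycle.

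Push the $G$-component of this cycle forward to a chain $P_G$ on $\cK(\pi)$. The image of $\pi_G\to\pi$ is the span of $\{F^*:F\supseteq G\}$, so (1) and (2) hold for the tautological cocycle. The simplices in the $P_G$ and their iterated faces form a finite semi-simplicial complex $Z_0$. Its second barycentric subdivision $Z$ is a simplicial complex. The subdivision chain map $C_\bullet(Z_0)\to C_\bullet(Z)$ has a left inverse induced by the last vertex map, and both chain maps respect subcomplexes of $Z_0$. We finish by subdividing the $P_G$ and pulling back the tautological cocycle along this left inverse.
\end{proof}

One can think of $\phi$ as recording linking numbers with the cycles of $Y$. In the next proof, a functional on $H^j(Y)$ is treated as a cycle with coefficients in an exterior power. This point of view goes back to \cite{TWW}, and its relation to linking is developed in \cite{AH}.

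\begin{lemma}\label{lem:stress}
In the situation of Proposition~\ref{prop:cocycle}, every $\omega\in H^j(Y)^\vee$ equals $u\cdot\mu$ for a form $u$ of degree $s+1$ in the variables of $Z$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the complex generated by $Y$ and the support of $\mu$. For an ordered face $G$, let $a_G$ be the wedge product of its columns. Identify $\bigwedge^dK^d$ with $K$, and write $\theta=\sum_vx_va_v$ for the vector with entries $\theta_1,\dots,\theta_d$.

For a face $G$ of $Y$ of size $j-1$, we have $\sum_v\omega(x_vx^G)\,a_v\wedge a_G=0$, because $\omega$ kills multiples of the $\theta_i$. So $F^*\mapsto\omega(x^F)a_F$ is a well-defined map $\pi\to\bigwedge^jK^d$. Let $\chi$ be the cocycle obtained by composing $\phi$ with this map. Define
\[
u=\sum_\rho\bigl(\chi(\rho)\wedge a_\rho\bigr)x^\rho,
\]
where $\rho$ runs over the $s$-dimensional faces of $Z$.

We claim that, for each vertex $w$ of $Z$, the following identity holds in $K[\Sigma]$:
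\begin{equation}\label{eq:xw}
x_wu=\sum_\eta x_wx^\eta\;\chi(w,\eta)\wedge\theta\wedge a_\eta .
\end{equation}
Here $\eta$ runs over the faces of size $s$ in the link of $w$ in $Z$. To see this, substitute $\theta=\sum_vx_va_v$. The terms with $v\in\eta$ vanish. If $v$ is a vertex of $Y$, then either $x_vx_wx^\eta=0$, or $\chi(w,\eta)\wedge a_v=0$ by property (2). The terms with $v=w$ give the summands of $x_wu$ with $w\in\rho$. The remaining terms are multiples of $x_wx^\rho$, where $\rho=(v_0,\dots,v_s)$ lies in the link of $w$. By the cocycle condition, the coefficient of $x_wx^\rho$ is
\[
\sum_i(-1)^i\chi(w,\rho\smallsetminus v_i)\wedge a_\rho=\chi(\rho)\wedge a_\rho.
\]
This proves \eqref{eq:xw}.

The right-hand side of \eqref{eq:xw} lies in $(\theta_1,\dots,\theta_d)$. Hence $u\cdot\mu$ vanishes on all multiples of the variables of $Z$, so it lies in $H^j(Y)^\vee$. It remains to evaluate it on $x^F$ for a facet $F$ of $Y$. Write $P_F=\sum_\rho P_{F,\rho}\,\rho$. For $\rho$ in the support of $P_F$, property (2) gives $\chi(\rho)=t_\rho a_F$ for some $t_\rho\in K$. Then
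\[
\mu(ux^F)=\sum_\rho P_{F,\rho}\,\frac{\chi(\rho)\wedge a_\rho}{a_F\wedge a_\rho}=\sum_\rho P_{F,\rho}\,t_\rho=\omega(x^F),
\]
where the last equality holds because $\chi(P_F)=\omega(x^F)a_F$ by property (1).
\end{proof}

The support of this cycle may carry other cycles, which would contribute to the level quotient. We remove them by attaching a stacked ball.

\begin{proposition}\label{prop:single}
Let $X$ be Cohen--Macaulay over $k$, with $0\le\dim X\le d-r-2$. Then $X$ is an induced subcomplex of a $(d-1)$-dimensional complex $\Sigma$ whose top homology is spanned by one nonzero cycle $\mu$, and such that $H(X)^\vee\subset I\cdot\mu$. Here $I$ is the ideal generated by the variables of the vertices of $\Sigma$ which are not in $X$.
\end{proposition}

\begin{proof}
Note that $d\ge3$. For $1\le j\le\dim X+1$, the $(j-1)$-skeleton $Y_j$ of $X$ is Cohen--Macaulay, and $H^j(Y_j)=H^j(X)$. Apply Proposition~\ref{prop:cocycle} to each $Y_j$, using disjoint complexes $Z$, and let $\mu'$ be the sum of the resulting cycles. Let $\Sigma'$ be the complex generated by $X$ and the support of $\mu'$. As $\mu'$ is defined over the prime field, after scaling we can write it as a sum $T_1+\dots+T_N$ of oriented facets, with repetitions allowed.

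On a new set of vertices, let $W$ be the oriented $d$-ball with facets $C_i=\{w_i,\dots,w_{i+d}\}$ for $1\le i\le L$. For large $L$, we can choose facets $T_1',\dots,T_N'$ of $\partial W$ at pairwise distance at least $3$ in the graph of $W$. Glue $W$ to $\Sigma'$ by identifying each $T_l'$ with $T_l$, preserving orientations. Call a face of $W$ \emph{new} if it lies in no $T_l'$. By the distance condition, the gluing is injective on each face, each new face has a vertex outside $\Sigma'$, and distinct new faces remain distinct.

Let $\Sigma$ consist of the $(d-2)$-skeleton of $\Sigma'$ and the new faces of $\partial W$. It contains $X$ as an induced subcomplex, and $\mu=\mu'-\sum_i\partial C_i$ is a nonzero cycle of $\Sigma$. Each new ridge lies in exactly two facets of $\Sigma$. These ridges connect all the $(d-1)$-faces, since the complement of the disjoint balls $T_l'$ in the sphere $\partial W$ is connected. So $\mu$ spans the top homology.

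We pass from $\mu'$ to $\mu$ by subtracting $\partial C_1,\dots,\partial C_L$ in order. Let $\nu$ be the cycle before step $i$. The simplex $C_i$ has a new edge $E$ containing $w_{i+d}$, because this vertex lies in at most one $T_l'$, and $|T_l'|<|C_i|$. This edge does not lie in $\Sigma'$ or in an earlier simplex. Therefore $x^E\in I$ and
\[
x^E\cdot(\nu-\partial C_i)=-x^E\cdot\partial C_i.
\]
The ring $H(\partial C_i)$ is isomorphic to $K[t]/(t^{d+1})$, with each vertex of $C_i$ giving a nonzero multiple of $t$. So $\Omega^j(\partial C_i)\subset I\cdot(\nu-\partial C_i)$ for $j\le d-2$. It follows that every functional on $R^j$ which lies in $I\cdot\nu$ also lies in $I\cdot(\nu-\partial C_i)$, provided that $j\le d-2$.

By Lemma~\ref{lem:stress}, we have $H^j(X)^\vee\subset I\cdot\mu'$ for $j\ge1$, and $H^j(X)=0$ for $j>d-2$. Hence $H^j(X)^\vee\subset I\cdot\mu$ for $j\ge1$. This also holds for $j=0$, since $x^T\in I$ for every facet $T$ in the support of $\mu$.
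\end{proof}

The next proposition finishes the proof of Theorem~\ref{thm:classification}. Applied with $m_j=1$ for $j<d-r$, it also shows that the range in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:realize}
Let $(m_0,\dots,m_d)$ be a sum of $M$-vectors with $m_j=0$ for $j\ge d-r$. There is a $(d-1)$-dimensional complex $\Delta$ with $\beta_{d-1}=m_0+1$ and $\oc_q=m_q-m_{d-q}$ for all $q$. If $q<d$ and $m_{d-q}\ne0$, then $\dim\oH^q(\Delta,\mu)<\oh_q$ for every nonzero cycle $\mu$.
\end{proposition}

\begin{proof}
If $m_1=0$, take the disjoint union of $m_0+1$ boundaries of $d$-simplices. Otherwise $m_0>0$, and $(1,m_1,\dots,m_d)$ is an $M$-vector. It is therefore the $h$-vector of a shellable complex $\Gamma$ of dimension $d-1$ \cite[Theorem II.3.3]{Stanley}. Let $X$ be the $(d-r-2)$-skeleton of $\Gamma$. Then $X$ is Cohen--Macaulay, and $\dim H^j(X)=m_j$ for all $j\ge1$.

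Take two copies $(\Sigma_1,\mu_1,I_1)$ and $(\Sigma_2,\mu_2,I_2)$ of the output of Proposition~\ref{prop:single}, and glue $\Sigma_1$ to $\Sigma_2$ along $X$. Let $\Delta$ be the disjoint union of the result with $m_0-1$ boundaries of $d$-simplices, and call their fundamental cycles $\mu_3,\dots,\mu_{m_0+1}$. No two of these pieces share a ridge, so the $\mu_i$ form a basis for the cycles of $\Delta$.

Let $j\ge1$. A functional in $\Omega^j(\mu_i)$ vanishes on all monomials which are not supported on a face of the $i$th piece. So $\Omega^j(\mu_1)\cap\Omega^j(\mu_2)\subset H^j(X)^\vee$, and equality holds by Proposition~\ref{prop:single}. For the same reason, the sum of $\Omega^j(\mu_1)+\Omega^j(\mu_2)$ and the remaining $\Omega^j(\mu_i)$ is direct. By \eqref{eq:Omega},
\[
\oh_j=\sum_{i=1}^{m_0+1}\dim\Omega^j(\mu_i)\;-\;m_j.
\]
This formula also holds for $j=0$. The sum is unchanged when $j$ is replaced by $d-j$, so $\oc_q=m_q-m_{d-q}$.

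For the last statement, choose a nonzero $\omega\in H^{d-q}(X)^\vee$. For $i=1,2$, choose $u_i\in I_i$ of degree $q$ with $u_i\cdot\mu_i=\omega$. Then $u_i$ annihilates $\mu_l$ for $l\ne i$. So $u_1$ and $u_2$ are linearly independent in $\oH^q(\Delta)$. For any cycle $\mu$, both $u_1\cdot\mu$ and $u_2\cdot\mu$ are multiples of $\omega$, so $u_1$ and $u_2$ are dependent in $\oH^q(\Delta,\mu)$.
\end{proof}

\section{Generalizations and further questions}

\subsection{Vanishing top homology}\label{ss:vanishing}

We now drop the assumption that $\beta_{d-1}\ne0$. Let $d'$ be the largest degree in which $H(\Delta)$ is nonzero, and assume that $d'\ge2$. Define the level quotient, the Gorenstein quotients, the complementary vector, and the numbers $r$ and $e_q$ with $d'$ in place of $d$. Larson and Stapledon asked whether their results extend to this setting \cite[Question 2.3]{LS}.

\begin{theorem}\label{thm:CM}
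Let $\Delta$ be Cohen--Macaulay over $k$. Then there is a functional $\mu$ on $H^{d'}(\Delta)$ such that, for all $q\le r$, we have $\dim\oH^q(\Delta,\mu)=\oh_q$ and multiplication by $\ell^{e_q}$ is injective on $\oH^q(\Delta,\mu)$. Consequently, $\oc(\Delta)$ satisfies the condition in Theorem~\ref{thm:classification} with $d'$ in place of $d$.
\end{theorem}

\begin{proof}
Consider the pairs $(G,\nu)$, where $G$ is a face of size $d-d'$ and $\nu$ runs over a basis of $\tilde H_{d'-1}(\lk G;k_0)$. There are $h_{d'}=\dim H^{d'}(\Delta)$ such pairs. This follows by comparing the lowest order terms in the formula for the Hilbert series of the canonical module \cite[Section II.7]{Stanley}:
\[
\sum_{G\in\Delta}\dim\tilde H_{d-1-|G|}(\lk G;k)\Bigl(\frac t{1-t}\Bigr)^{|G|}=\frac{\sum_ih_it^{d-i}}{(1-t)^d}.
\]

Let $w$ be a new vertex. For each pair, set $\hat\nu=\partial(G\cup w)*\nu$ and $\tau_{G,\nu}(f)=\tau_{\hat\nu}(x^Gf)$. Only facets containing $G$ contribute, so $\tau_{G,\nu}$ is an $S$-linear map $K[\Delta]\to S$ of degree $-d'$, where $z_i$ acts as $\theta_i$. For a facet $T\supseteq G$, we have $\tau_{G,\nu}(x^T)=\pm\nu_{T\smallsetminus G}\,x^G|_T/[T]$, and for other facets the value is $0$. So these maps are linearly independent. Since $K[\Delta]$ is generated over $S$ in degrees at most $d'$, their restrictions $x^G\cdot\hat\nu$ to degree $d'$ are also independent. They therefore form a basis of $H^{d'}(\Delta)^\vee$.

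Now repeat the proof of Theorem~\ref{thm:main} with this basis in place of the $\nu_i$, and with the maps $\tau_{G,\nu}$ in place of the $\tau_{\nu_i}$. These maps satisfy \eqref{eq:PDE} by Lemma~\ref{lem:PDE}. The only change is that Lemma~\ref{lem:aniso} is applied to $\hat\nu$, with $g=x^G\ell^e$ and $g'=x^G\ell^{\lfloor e/p\rfloor}$. The last assertion follows as in the proof of Theorem~\ref{thm:classification}.
\end{proof}

Some hypothesis on $\Delta$ is needed, in every characteristic. The following example uses the description of stresses on complete bipartite graphs from \cite{BR}; compare the discussion of stress kernels in \cite{GHT}.

\begin{example}
Let $\Delta$ be the disjoint union of the graph $K_{6,7}$ and a $4$-simplex, so $d=5$. All products of two variables of the simplex vanish in $H(\Delta)$, so $H^3(\Delta)=0$. Let $A_1$ and $A_2$ be the matrices of columns $a_v$ for the two sides of the graph. A functional $\omega$ on $H^2(\Delta)$ is the same as a matrix
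\[
(\omega(x_vx_w))=\begin{pmatrix}D_1&N\\N^{\mathsf T}&D_2\end{pmatrix},\qquad A_1D_1+A_2N^{\mathsf T}=0,\quad A_1N+A_2D_2=0,
\]
with $D_1$ and $D_2$ diagonal. These equations give $A_1D_1A_1^{\mathsf T}=A_2D_2A_2^{\mathsf T}$. The $13$ generic matrices $a_va_v^{\mathsf T}$ are independent in the $15$-dimensional space of symmetric matrices, so $D_1=D_2=0$. Hence $H^2(\Delta)^\vee=\ker A_1\otimes\ker A_2$, where the factors have dimensions $1$ and $2$. The level quotient has Hilbert function $(1,3,2)$, while every Gorenstein quotient has Hilbert function $(1,2,1)$.
\end{example}

\subsection{Doubly Cohen--Macaulay complexes}\label{ss:2CM}

Every sum of $M$-vectors is the complementary vector of a complex with a convex ear decomposition \cite[Corollary 1.7]{LS}, and such complexes are doubly Cohen--Macaulay over all fields \cite[Theorem 4.1]{Swartz}. So Corollary~\ref{cor:when} classifies the complementary vectors of doubly Cohen--Macaulay complexes when $p=2$, when $d\le4$, and when $p=3$ and $d\in\{5,6,8\}$. In the other cases, Theorem~\ref{thm:classification} gives only a necessary condition for this class, because the complexes of Proposition~\ref{prop:realize} with $m\neq0$ are not connected in codimension one.

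\begin{question}
Suppose that $p\ne2$. Which of the vectors in Theorem~\ref{thm:classification} are complementary vectors of complexes that are doubly Cohen--Macaulay over $k$?
\end{question}

If $Q$ is a $k$-homology sphere of dimension $d-2$, then its join with three points is doubly Cohen--Macaulay, and the complementary vector of the join is the $g$-vector of $Q$. A positive answer to Swartz's question over $k$ would therefore imply the numerical $g$-conjecture for $k$-homology spheres. Corollary~\ref{cor:when} shows that, outside characteristic $2$, such an answer cannot come from a statement about the level quotients of all complexes.

\end{document}
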